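# Self Creation Cosmology: The Complete Set of Second Order Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

Self Creation Cosmology relaxes the conservation law of the Brans Dicke theory, subject to a principle of mutual interaction that ties the creation of matter to the trace of its energy-momentum tensor. It is conformally equivalent to General Relativity *in vacuo* and has been held to differ from it inside matter. Its field equations, and their later generalisations, were derived from an ansatz containing four functions of the scalar field. Here neither an ansatz nor an action is assumed, and all regular second order theories of a metric and a scalar field that obey the principle in four dimensions are determined. First, the gravitational field equation is always that of a Horndeski theory. Second, whatever the scalar field equation, a theory that agrees with General Relativity *in vacuo* agrees with it exactly inside matter. Third, with the Machian wave equation for the scalar field and a constant coupling, every such theory is either General Relativity or the Brans Dicke theory, with a cosmological term, written in other units. The three experiments proposed to distinguish self-creation from General Relativity therefore cannot do so. The freely coasting universe is a solution but is not selected by the field equations, and its density parameter is 4/3 rather than 1/3. Creation that no change of units can remove is possible, but only in theories that already depart from General Relativity *in vacuo*.

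*Note*

The speed of light and the Newtonian constant are unity, the signature is $(-+++)$, and a tilde marks the Einstein frame.

## 1 Introduction

Barber's Self Creation Cosmology (SCC) [1], [2] keeps the scalar field equation of the Brans Dicke theory (BD) [3] but gives up the conservation of the matter tensor $T_{\mu\nu}$. Its equations have the form

$$\Box\phi=4\pi\lambda T,\qquad \nabla^\mu T_{\mu\nu}=f_\nu T,\tag{1}$$

where $T$ is the trace. The second equation is the principle of mutual interaction (PMI).

The central claim of [1] is that SCC is conformally equivalent to General Relativity (GR) *in vacuo*, but not otherwise. Three experiments are proposed on that basis, and the cosmological equations are said to require a freely coasting universe. Gravity Probe B [4] contradicted one of the predictions. A subsequent review [5] changed the rule for calculating particle motion, while still confining the equivalence to the vacuum.

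### 1.1 Questions raised by the Self Creation Theory

The failure of one prediction leaves open whether a better theory could be built on the same principle. Three questions arise.

1. Which field equations are compatible with the PMI?
2. Can any of them agree with GR *in vacuo* and yet differ from it inside matter?
3. Which of them admit the wave equation in (1)?

These are answered for second order theories by Results 1, 2 and 3, in Sections 4, 5 and 6.

### 1.2 Other Related Theories

Barber's derivation [6] follows Weinberg [7]. It adds to $\phi G_{\mu\nu}$ four terms containing two derivatives of the scalar field, with coefficients depending only on $\phi$. The most general treatment known to me is that of Kofinas [8], who uses the same ansatz with a wider creation law and singles out three theories, one of which contains SCC. Kofinas and Tsoukalas [9] found the action for the vacuum equations of that family. With matter they found an action for one of the theories, provided that the matter Lagrangian vanishes on solutions.

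The conformal transformation used below is Dicke's [10]. It is known that the BD equations with $\omega=-3/2$ and suitably coupled matter are Einstein's equations in other units [11], [12], and that they may be combined with any scalar field equation [8]. That observation concerns one given set of equations and is not claimed here. What is new is uniqueness among equations with arbitrary non-linear dependence on the curvature and on the first and second derivatives of the scalar field.

The uniqueness theorems of Lovelock [13] and Horndeski [14] assume a divergence identity that a theory with creation is not known beforehand to satisfy. Here that identity has to be proved. Theories that agree with GR *in vacuo* and differ inside matter do exist, at the price of higher derivatives of the matter variables [15]. They lie outside the present class.

## 2 The General Self Creation Theory

### 2.1 Theory development 1. The Field Equations

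Write $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$ and $X=\phi^\mu\phi_\mu$. A *concomitant* will mean a tensor given in every coordinate system, of either orientation, by the same smooth functions of $g_{\mu\nu}$, $\phi$ and their derivatives up to the second. It is then a function of $g_{\mu\nu}$, $\phi$, $\phi_\mu$, $\phi_{\mu\nu}$ and the Riemann tensor. The field $\phi$ ranges over an interval, $X$ ranges over one of the half lines $X<0$ or $X>0$, and the second derivatives are unrestricted.

The field equations are

$$E_{\mu\nu}=8\pi T_{\mu\nu},\qquad S=4\pi\lambda T,\tag{2}$$

where $E_{\mu\nu}$ is any symmetric concomitant and $S$ and $\lambda$ are any scalar concomitants. Let $\tau=g^{\mu\nu}E_{\mu\nu}$. A theory with $S=\Box\phi$ will be called *Machian*.

### 2.2 Theory development 2. The Principle of Mutual Interaction

As in [6] and [8], the creation law is to follow from the field equations through a Bianchi identity. The PMI is accordingly the requirement that

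$$D_\nu\equiv\nabla^\mu E_{\mu\nu}=A_\nu S+B_\nu\tau\tag{3}$$

holds identically for some concomitants $A_\nu$ and $B_\nu$. Equations (2) then give the creation law in (1), with $f_\nu=B_\nu+\tfrac12\lambda A_\nu$. Nothing is assumed about the direction of $f_\nu$, nor that it is a gradient.

### 2.3 Theory development 3. The Dependence on Second Derivatives

Fix the fields $u=(g_{\alpha\beta},\phi)$ and their first derivatives at an event, and let $z$ denote all their second partial derivatives. For a non-zero covector $k$, let $V_k$ be the space of changes

$$\delta g_{\alpha\beta,\gamma\delta}=h_{\alpha\beta}k_\gamma k_\delta,\qquad \delta\phi_{,\gamma\delta}=s\,k_\gamma k_\delta.\tag{4}$$

Write $v=(h,s)$, and let $\partial_v$, $\partial_h$ and $\partial_s$ be the corresponding derivatives. The $V_k$ span the space of $z$, even when $k$ is confined to an open set.

A theory is called *regular* if, for each $\phi$ and $\phi_\mu$, there are $z_0$ and $k_0$ with these properties:

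- $S=\tau=0$ at $z_0$;
- the derivatives of $S$ and $\tau$ along $V_{k_0}$ are linearly independent there;
- $\partial_h\tau\ne0$ there for some $h$.

In words, the two scalar equations are independent *in vacuo*, and the trace equation contains the curvature. BD and SCC are regular.

Three facts will be needed. They are of the kind used in [13] and [14], and short proofs are included.

**(a)** *The vector $k_\mu E^{\mu\nu}$ is constant on each plane $z+V_k$.*

By (3), $D_\nu$ has no third derivatives. Putting $u_{,\alpha\beta\gamma}=v\,k_\alpha k_\beta k_\gamma$ in its third order terms gives $k_\mu\partial_vE^{\mu\nu}=0$.

**(b)** *Both $E^{\mu\nu}$ and $D_\nu$ are affine on each plane $z+V_k$, and are polynomials in $z$.*

Let $Q^{\mu\nu}(k,l)$ be the mixed derivative of $E^{\mu\nu}$ along $vkk$ and $vll$. It is symmetric in $k$ and $l$, and (a) gives $k_\mu Q^{\mu\nu}(k,l)=0$. Differentiate this identity once with respect to $k_\alpha$ and once with respect to $l_\alpha$, subtract, and set $l=k$. The result is $Q^{\alpha\nu}(k,k)=0$, so $E^{\mu\nu}$ is affine on $z+V_k$.

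Next,

$$\sqrt{-g}\,D_\nu=\partial_\mu\!\left(\sqrt{-g}\,E^\mu{}_\nu\right)-\tfrac12\sqrt{-g}\,E^{\alpha\beta}g_{\alpha\beta,\nu}.$$

The first term on the right is a total divergence of second order, so its Euler-Lagrange expression vanishes. Put $u_{,\alpha\beta\gamma\delta}=v\,k_\alpha k_\beta k_\gamma k_\delta$ in the fourth order terms of that expression and contract with $v$. This shows that $\partial_v^2$ annihilates the divergence, and hence $D_\nu$.

Finally, choose a basis of the space of $z$ from among the vectors (4). A function that is affine in each coordinate separately is a polynomial.

**(c)** *For any concomitant, write $\partial_h=\beta^{\alpha\beta}(k)h_{\alpha\beta}$. Then $\beta^{\alpha\beta}(k)k_\beta=0$.*

The change $h_{\alpha\beta}=k_{(\alpha}\xi_{\beta)}$, $s=0$ alters neither the Riemann tensor nor $\phi_{\mu\nu}$.

Two published theorems will also be used, both in four dimensions.

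*Lovelock* [13]. A symmetric, divergence-free concomitant of the metric alone is a constant combination of $G_{\mu\nu}$ and $g_{\mu\nu}$.

*Horndeski* [14], in the form in which it is proved (see [16], Section 2.1). Suppose that a symmetric concomitant satisfies $\nabla^\mu E_{\mu\nu}=\mathcal E\phi_\nu$ for a scalar concomitant $\mathcal E$. Then $E_{\mu\nu}$ is of at most the first degree in the Riemann tensor, and there is a covariant action $I$ with

$$\delta I=\int\sqrt{-g}\left(\tfrac12E^{\mu\nu}\delta g_{\mu\nu}+\mathcal E\,\delta\phi\right)d^4x.\tag{5}$$

## 3 The Conformal Transformation

For a positive function $F(\phi)$ define

$$\tilde g_{\mu\nu}=Fg_{\mu\nu},\qquad \tilde E_{\mu\nu}=\frac{E_{\mu\nu}}F,\qquad \tilde T_{\mu\nu}=\frac{T_{\mu\nu}}F,\qquad d\psi=\frac{d\phi}F.\tag{6}$$

The expression for the divergence used in (b) gives

$$\tilde\nabla^\mu\tilde E_{\mu\nu}=\frac1{F^2}\left(D_\nu-\frac{F'}{2F}\,\tau\phi_\nu\right),\qquad \tilde\Box\psi=\frac{\Box\phi}{F^2},\qquad \tilde T=\frac T{F^2}.\tag{7}$$

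A change of units therefore preserves the PMI and alters $f_\nu$ by a gradient.

## 4 The Direction of the Creation Force

**Result 1.** *In every regular theory obeying the PMI there is a scalar concomitant $\mathcal E$ with*

$$\nabla^\mu E_{\mu\nu}=\mathcal E\phi_\nu.\tag{8}$$

*Hence $E_{\mu\nu}$ and $\mathcal E$ are the variational derivatives of a Horndeski action. On solutions,*

$$\nabla^\mu T_{\mu\nu}=\alpha T\phi_\nu,\qquad \mathcal E=8\pi\alpha T,\qquad\text{where }\alpha=f^\nu\phi_\nu/X.$$

*Conversely, every Horndeski action obeys the PMI when $S=\mathcal E$, for any $\lambda$.*

Only (8) needs proof. Fix $\phi$ and $\phi_\mu$ in locally inertial coordinates. Let $D^\perp_\nu$ be the part of $D_\nu$ orthogonal to $\phi_\nu$, and put $w=D^\perp/\tau$. This is a rational function of $z$ with values in a three-dimensional space. Let $M(z,k)$ be the matrix of the linear map $v\mapsto\partial_vw$. We must show that $w=0$.

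*Step 1. The matrix $M$ has rank at most one.* For $(z,k)$ near $(z_0,k_0)$, the implicit function theorem shows that the set $S=\tau=0$ cuts $z+V_k$ in a non-empty submanifold of codimension two. An affine function that vanishes on this submanifold vanishes on its tangent plane, so such functions form a space of dimension at most two.

By (3) and (b) this space contains $\tau$ and every component of $D_\nu$. On $z+V_k$ we therefore have $w=w_1+w_2Y/\tau$, with constant vectors $w_1,w_2$ and a single affine function $Y$. Thus $M$ has rank at most one. The $2\times2$ minors of $\tau^2M$ are polynomials in $(z,k)$ that vanish on an open set, so the bound holds everywhere.

*Step 2. If $w$ is not identically zero, it is independent of the curvature.* Take any $z$ where $\tau\neq0$ and $w\ne0$. The function $w$ is equivariant under the Lorentz transformations that fix $\phi_\mu$. Under these transformations the orbit of a non-zero vector orthogonal to $\phi_\mu$ is two-dimensional. The full differential $dw$ therefore has rank at least two at $z$.

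The entries of $M(z,k)$ are quadratic forms in $k$. Divide a non-zero row by the greatest common divisor of its entries, and call the result $\beta(k)$. By unique factorisation every row is a polynomial multiple of $\beta(k)$. Thus

$$M(z,k)=m(k)\,\beta(k),$$

a column times a row, with homogeneous entries whose degrees add up to two.

If $m$ had degree zero, all the vectors $\partial_vw$ would be parallel. Since the $V_k$ span, $dw$ would then have rank one. It follows that $\beta$ has degree zero or one.

By (c), the metric part of $\beta$ obeys $\beta^{\alpha\beta}(k)k_\beta=0$. In degree zero this makes it vanish. In degree one, $\beta^{\alpha\beta}=\beta^{\alpha\beta\gamma}k_\gamma$, where $\beta^{\alpha\beta\gamma}$ is symmetric in its first two indices and antisymmetric in its last two, and so again vanishes. Hence $\partial_hw=0$ on a dense set of $z$, and therefore identically.

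*Step 3. The function $w$ vanishes.* Both $\tau$ and $\tau w=D^\perp$ are affine on $z+V_k$, so

$$0=\partial_s\partial_h(\tau w)=(\partial_h\tau)(\partial_sw).$$

By regularity, $\partial_h\tau$ is a non-zero polynomial in $(z,k,h)$. Thus $\partial_sw=0$ as well, and $w$ is independent of $z$. A constant equivariant vector orthogonal to $\phi_\mu$ is zero. This proves (8), with $\mathcal E=\phi^\nu D_\nu/X$.

## 5 The Equivalence with GR inside Matter

A theory will be said to *agree with GR in vacuo* if, for some positive $F(\phi)$, the tensor $E_{\mu\nu}$ vanishes at every point where $\tilde R_{\mu\nu}=0$ and $S=0$. So that this is not an empty condition, we require for each $\phi$ and $\phi_\mu$ one such point at which $S$ has a non-zero derivative with respect to $\phi_{\mu\nu}$ at fixed $\tilde g$.

**Result 2.** *Let a regular theory obey the PMI and agree with GR in vacuo. Then, whatever its scalar field equation,*

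$$E_{\mu\nu}=\chi F\,\tilde G_{\mu\nu}\tag{9}$$

*with a non-zero constant $\chi$. Its gravitational field equation is therefore Einstein's equation $\chi\tilde G_{\mu\nu}=8\pi\tilde T_{\mu\nu}$ everywhere, and $\tilde T_{\mu\nu}$ is conserved.*

By (7), the identity (8) keeps its form in the Einstein frame. Facts (a) and (b) and Horndeski's theorem apply there, so we may take $F=1$.

*Step 1. The tensor $E_{\mu\nu}$ vanishes whenever the Ricci tensor does.* Let $z_1$ be a Ricci-flat point with $S=0$, and choose $k_1$ so that $\partial_sS\ne0$ there. For Ricci-flat $z$ near $z_1$ and $k$ near $k_1$, the line through $z$ obtained by varying $s$ remains Ricci-flat and meets $S=0$. At the intersection $E^{\mu\nu}=0$.

By (a), $k_\mu E^{\mu\nu}(z)=0$ for an open set of $k$, so $E^{\mu\nu}(z)=0$. Being a polynomial, $E^{\mu\nu}$ vanishes at all Ricci-flat $z$. As it is of the first degree in the curvature, $E=L(G)$, where $L$ is a linear map on symmetric tensors that may depend on $\phi$, $\phi_\mu$ and $\phi_{\mu\nu}$.

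*Step 2. The map $L$ is a multiple of the identity.* For non-null $k$, let $\pi_{\mu\nu}$ be the projector orthogonal to $k$ and let $h^\perp$ be the projection of $h$. Then

$$\partial_hG_{\mu\nu}=-\tfrac12k^2\left(h^\perp_{\mu\nu}-\pi_{\mu\nu}\operatorname{tr}h^\perp\right),$$

which runs over all symmetric tensors that annihilate $k$. Fact (a) now says that $L(N)k=0$ whenever $Nk=0$.

Take $N=n\otimes n$ with $n$ non-null. The non-null covectors orthogonal to $n$ span its orthogonal complement, so $L(n\otimes n)=\chi(n)\,n\otimes n$. For generic $n$ and $n'$, apply $L$ to

$$(n+n')^{\otimes2}+(n-n')^{\otimes2}=2n^{\otimes2}+2n'^{\otimes2}.$$

Comparing coefficients gives $\chi(n)=\chi(n')$. Hence $E_{\mu\nu}=\chi G_{\mu\nu}$ for a scalar $\chi$.

*Step 3. The factor $\chi$ is constant.* Fact (a) gives $(\partial_s\chi)\,k_\mu G^{\mu\nu}=0$, so $\chi=\chi(\phi,X)$. Then $D_\nu=G_{\mu\nu}\nabla^\mu\chi$. By (8) this is parallel to $\phi_\nu$ for every value of $G_{\mu\nu}$, which requires

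$$\nabla_\mu\chi=\chi_\phi\phi_\mu+2\chi_X\phi_{\mu\nu}\phi^\nu=0$$

for every $\phi_{\mu\nu}$. Thus $\chi$ is constant, and regularity makes it non-zero.

## 6 The Machian Field Equations

Agreement with GR is no longer assumed.

**Result 3.** *A regular Machian theory obeys the PMI if and only if*

$$E_{\mu\nu}=F\left[\chi\tilde G_{\mu\nu}+\Lambda\tilde g_{\mu\nu}-\zeta\left(\psi_\mu\psi_\nu-\tfrac12\tilde g_{\mu\nu}\tilde g^{\alpha\beta}\psi_\alpha\psi_\beta\right)\right]\tag{10}$$

*for a positive function $F(\phi)$ and constants $\chi\neq0$, $\Lambda$ and $\zeta$. Here $\tilde g$ and $\psi$ are defined by (6), and $\psi_\mu=\nabla_\mu\psi$.*

For (10), equation (7) gives

$$D_\nu=\frac{\tfrac12F'\tau-\zeta\Box\phi}{F}\,\phi_\nu,$$

so the PMI holds. Conversely, assume the PMI. By Result 1 and (b), $\mathcal E$ is affine on each $z+V_k$, and it vanishes where $\Box\phi=\tau=0$.

*Step 1. There are functions $a(\phi,X)$ and $b(\phi,X)$ with*

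$$\mathcal E=a\,\Box\phi+b\,\tau.\tag{11}$$

Let $Z$ be the hyperplane $\Box\phi=0$ in the space of $z$, and let $W_k$ be the part of $V_k$ tangent to it. For non-null $k$ this is the subspace $s=0$, and for null $k$ it is all of $V_k$. The $W_k$ span the directions of $Z$, because the null tensors $k\otimes k$ span the trace-free symmetric tensors.

At $z_0$, write $\partial_h\tau=\beta^{\alpha\beta}(k)h_{\alpha\beta}$. The quadratic expression $\beta^{\alpha\beta}(k)$ is non-zero by regularity. It cannot vanish on the whole null cone, for it would then be $k^2$ times a constant tensor, which (c) forbids. So for generic $z\in Z$, and for generic non-null or generic null $k$, the function $\tau$ is not constant on $z+W_k$.

On such a plane $\mathcal E$ and $\tau$ are affine and $\mathcal E$ vanishes wherever $\tau$ does, so their ratio is constant. By continuity, $\tau\,d\mathcal E-\mathcal E\,d\tau$ vanishes along every $W_k$ at every point of $Z$. Hence $\mathcal E=b\tau$ on $Z$, with $b$ independent of $z$.

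Now $\mathcal E-b\tau$ vanishes on $Z$. For non-null $k$, both it and $\Box\phi$ are affine on $z+V_k$, and $\Box\phi$ is not constant there. Their ratio $a$ is therefore constant along these $V_k$, and so is independent of $z$.

Since $\Box\phi$ and $\tau$ are linearly independent functions of $z$, the coefficients $a$ and $b$ are unique, smooth and invariant. They are thus functions of $\phi$ and $X$.

*Step 2. The coefficients do not depend on $X$.* We use a consistency condition of the Wess-Zumino type [17]. For $\epsilon$ of compact support, consider the variation

$$\delta\phi=\epsilon,\qquad\delta g_{\mu\nu}=-2b\epsilon\,g_{\mu\nu}.\tag{12}$$

By (5) and (11), $\delta I=\int\sqrt{-g}\,\epsilon\,a\,\Box\phi$. Also

$$\delta X=2\phi^\mu\nabla_\mu\epsilon+2b\epsilon X,\qquad \delta\!\left(\sqrt{-g}\,\Box\phi\right)=\sqrt{-g}\,\nabla_\mu\!\left(\nabla^\mu\epsilon-2b\epsilon\phi^\mu\right).$$

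Take two such variations and put $j_\mu=\epsilon_2\nabla_\mu\epsilon_1-\epsilon_1\nabla_\mu\epsilon_2$. Varying the expression for $\delta I$ directly, and integrating once by parts, gives

$$[\delta_1,\delta_2]I=\int\sqrt{-g}\;j_\mu\left(2a_X\phi^\mu\Box\phi-\nabla^\mu a-2ab\phi^\mu\right).$$

On the other hand, the commutator leaves $\phi$ fixed and changes the metric by $-4b_X\phi^\alpha j_\alpha\,g_{\mu\nu}$. Equation (5) therefore gives

$$[\delta_1,\delta_2]I=-2\int\sqrt{-g}\;b_X\,\tau\,\phi^\mu j_\mu.$$

Equating the two results yields $\int\sqrt{-g}\,j_\mu U^\mu=0$, where

$$U^\mu=2b_X\tau\phi^\mu+2a_X\left(\phi^\mu\Box\phi-\phi^{\mu\nu}\phi_\nu\right)-(a_\phi+2ab)\phi^\mu.\tag{13}$$

As $\epsilon_1$ is arbitrary, $2U^\mu\nabla_\mu\epsilon_2+\epsilon_2\nabla_\mu U^\mu=0$. As $\epsilon_2$ is also arbitrary, $U^\mu=0$ identically.

Only the first term of (13) contains the curvature, so $b_X=0$. The part orthogonal to $\phi^\mu$ then gives $a_X=0$, and what remains is $a'+2ab=0$. Define $F$ by $F'/F=2b$. Then $a=-\zeta/F$ for a constant $\zeta$.

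*Step 3. Integration.* The variation (12) is now the variation of $\phi$ at fixed $\tilde g$. By (7),

$$\delta I=-\zeta\int\sqrt{-\tilde g}\;\delta\psi\,\tilde\Box\psi .$$

The functional

$$I-\tfrac12\zeta\int\sqrt{-\tilde g}\,\tilde g^{\alpha\beta}\psi_\alpha\psi_\beta$$

thus has zero variational derivative with respect to $\psi$. Since variations with respect to $\psi$ and $\tilde g$ commute, its derivative with respect to $\tilde g$ is independent of the scalar field. That derivative is a symmetric, divergence-free concomitant of $\tilde g$ alone, and Lovelock's theorem gives (10). Regularity requires $\chi\ne0$.

If the field equations are continuous across $X=0$, comparison of coefficients there shows that a single formula (9) or (10) holds on both sides.

### 6.1 When can the Creation be Removed?

A constant rescaling of $F$ makes $\chi=\pm1$. We take $\chi=1$, the usual sign of gravity. In the Einstein frame the complete Machian equations are

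$$\begin{aligned}\tilde G_{\mu\nu}+\Lambda\tilde g_{\mu\nu}&=8\pi\tilde T_{\mu\nu}+\zeta\left(\psi_\mu\psi_\nu-\tfrac12\tilde g_{\mu\nu}\tilde g^{\alpha\beta}\psi_\alpha\psi_\beta\right),\\ \tilde\Box\psi&=4\pi\lambda\tilde T,\qquad\tilde\nabla^\mu\tilde T_{\mu\nu}=-\tfrac12\zeta\lambda\tilde T\psi_\nu.\end{aligned}\tag{14}$$

The arbitrary function $F$ has disappeared, so it was only a choice of units. There are three cases.

**(i) $\zeta=0$.** The theory is GR with a cosmological constant. The scalar field has no effect on $\tilde g$ or $\tilde T_{\mu\nu}$.

**(ii) $\zeta\ne0$ and $\lambda=\lambda(\phi)$.** Define $\Phi$ by $d\ln\Phi=\zeta\lambda\,d\psi$. By (7), the tensor $\Phi\tilde T_{\mu\nu}$ is conserved in the metric $\hat g=\tilde g/\Phi$. Equations (14) follow from the ordinary scalar-tensor action [18]

$$\frac1{16\pi}\int\sqrt{-\tilde g}\left(\tilde R-2\Lambda-\zeta\tilde g^{\alpha\beta}\psi_\alpha\psi_\beta\right)+I_{\rm matter}[\hat g].\tag{15}$$

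For constant non-zero $\lambda$ this is BD with a cosmological term, with scalar field $\Phi$ and

$$\omega_{\rm BD}=\frac1{\zeta\lambda^2}-\frac32.\tag{16}$$

**(iii) $\zeta\ne0$ and $\lambda$ depends on derivatives.** For example, $\lambda=\lambda(\phi,X)$ gives

$$df=-\frac{\zeta\lambda_X}{2F}\,dX\wedge d\phi.$$

Where this does not vanish, $f_\nu$ is not a gradient and no change of units removes the creation. Since $\zeta\neq0$, such a theory also departs from GR *in vacuo*.

### 6.2 Other Creation Laws

Suppose that the right side of (3) contains the further terms $r(\phi)E_{\mu\nu}\phi^\mu+m(\phi)\nabla_\nu S$. This covers the whole family of [8], and also Barber's second theory of 1982 [19]. Let $W'/W=-r$ and put

$$E^*_{\mu\nu}=W\left(E_{\mu\nu}-mS\,g_{\mu\nu}\right).$$

In the divergence of $E^*_{\mu\nu}$ the additional terms cancel. Its trace is $W(\tau-4mS)$, so it satisfies (3).

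Provided that $2m\lambda\neq1$, the field equations take the form (2) with

$$T^*_{\mu\nu}=W\left(T_{\mu\nu}-\tfrac12m\lambda\,g_{\mu\nu}T\right),\qquad\lambda^*=\frac{\lambda}{W(1-2m\lambda)}.$$

Results 1 to 3 then apply to the starred system whenever it is regular. Such redefinitions are familiar from Rastall's theory [20]. The field equations alone do not decide which of the two tensors should be called the matter tensor.

## 7 The Observational Tests

For constant $\lambda$ and $\Lambda=0$, equation (16) and the standard BD values [7] give the post-Newtonian parameters of the metric in which matter is conserved:

$$\beta=1,\qquad\gamma=\frac{2-\zeta\lambda^2}{2+\zeta\lambda^2}.\tag{17}$$

These also hold at $\zeta=0$. The Cassini value $\gamma-1=(2.1\pm2.3)\times10^{-5}$ [21] gives $\zeta\lambda^2=(-2.1\pm2.3)\times10^{-5}$.

Barber's family of theories, with creation coefficient $\kappa$, is the case

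$$F=\phi,\qquad\psi=\ln\phi,\qquad\Lambda=0,\qquad\zeta=\omega+\tfrac32=\frac1\lambda-\kappa.$$

The theory of [1] has $\kappa=\lambda=1$, and so $\zeta=0$. Its equations are exactly

$$\tilde G_{\mu\nu}=8\pi\tilde T_{\mu\nu},\qquad\tilde\Box\ln\phi=4\pi\tilde T,\qquad g_{\mu\nu}=\tilde g_{\mu\nu}/\phi.\tag{18}$$

The second equation is a linear wave equation, which on a smooth globally hyperbolic space-time has a global solution for any smooth Cauchy data. Every such solution of GR, with any matter, is therefore a solution of SCC.

The variation of rest mass is fixed as well. For dust with $T^{\mu\nu}=mn\,u^\mu u^\nu$ and conserved particle number, the creation law reads

$$u^\mu\nabla_\mu(mu_\nu)=-\tfrac12m\nabla_\nu\ln\phi.$$

Contraction with $u^\nu$ gives $m\propto\phi^{1/2}$, so that masses are constant in the Einstein frame. The separate postulate of local energy conservation in [1] gives $m\propto\phi^{-1}$ around a static body, and for such matter it contradicts the field equations. The predictions below are those of the field equations.

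### 7.1 The Three Experiments

*Does light fall faster than matter?* Light rays and free particles follow geodesics of the same metric $\tilde g$, and the stresses in the apparatus obey the equations of GR. No anomalous displacement results.

The origin of the displacement $\tfrac14g_{\rm Earth}l^2$ predicted in [1] can be identified. To first order, a horizontal line that is straight in $\tilde g$ curves downwards in $g$ with curvature $\tfrac12|\nabla\ln\phi|=\tfrac12g_{\rm Earth}$. Over a length $l$ it drops by $\tfrac14g_{\rm Earth}l^2$. In the Jordan frame the apparatus itself bends by the predicted amount.

*Is the geodetic precession reduced?* The equations of a small spinning body follow from $\tilde\nabla^\mu\tilde T_{\mu\nu}=0$ [22], and angles are the same in both frames. The precession has its full GR value, and not two thirds of it. Gravity Probe B measured $6601.8\pm18.3$ milliarcseconds per year against the GR value of $6606.1$ [4]. It refuted the earlier calculation, but is consistent with the field equations.

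*Does curvature limit the Casimir force?* Since every GR solution lifts to SCC, the field equations place no restriction on vacuum stresses beyond those of GR. In particular, let $\tilde g$ be the Schwarzschild metric and

$$\phi=(1-2M/r)^{-1/2}.$$

This solves (18) with $T_{\mu\nu}=0$ exactly. It reproduces the Jordan frame values $-g_{00}=1-3M/r+\dots$ and $\gamma=\tfrac13$ of [1], and no vacuum density is required.

### 7.2 Potential Escapes

By Result 2, no other choice of regular second order equations obeying the PMI can restore these effects while retaining the vacuum equivalence.

The restriction on the order cannot simply be dropped. The tensor

$$E_{\mu\nu}=G_{\mu\nu}+(\Box\phi)^2g_{\mu\nu}$$

agrees with GR *in vacuo* and differs from it inside matter. It satisfies (3) with $A_\nu=2\nabla_\nu\Box\phi$, which is of third order. The creation force then involves the gradient of the matter density, as in the theories of [15]. Theories of higher order, with parity violation, or with additional fields are not classified here.

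## 8 The Cosmological Solution

Take $\zeta=\Lambda=0$, $F=\phi$ and constant $\lambda\neq0$, with

$$d\tilde s^2=a(\eta)^2\left(-d\eta^2+d\Sigma_K^2\right).$$

The scale factor $a$ obeys the ordinary Friedmann equations. With a prime now denoting $d/d\eta$, the scalar field follows by two integrations from

$$\left(a^2\psi'\right)'=4\pi\lambda a^4(\tilde\rho-3\tilde p)=3\lambda a\,(a''+Ka).\tag{19}$$

This is the general homogeneous and isotropic solution. It exists for every equation of state, and it includes the $\Lambda$CDM model when vacuum energy is counted as matter.

The Jordan frame scale factor is $R=a\phi^{-1/2}$. By (19), it can be constant if and only if

$$(a^2)''=3\lambda a\,(a''+Ka).\tag{20}$$

The stationary universe of [1] is thus an additional assumption, which restricts the matter.

For a freely coasting universe $a\propto e^{h\eta}$, and (20) becomes $4h^2=3\lambda(h^2+K)$. The Einstein frame density parameter is then

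$$\Omega=1+\frac K{h^2}=\frac4{3\lambda}.\tag{21}$$

At $\lambda=1$ the universe is closed, with $K=1$ and $h=\sqrt3$. In Jordan time $t=R_0\eta$ we have $\phi=e^{Ht}$ with $R_0=\sqrt{12}/H$, which is the solution of [1]. However, the expansion rate of $\tilde g$ at $\phi=1$ is $H/2$. The value $\Omega=\tfrac13$ in [1] results from forming the critical density with $H$ instead, and the correct value is $\tfrac43$.

For a general Machian theory, with a dot denoting Einstein frame proper time, (14) gives

$$3\,\frac{\ddot a}a=\Lambda-4\pi(\tilde\rho+3\tilde p)-\zeta\dot\psi^2.\tag{22}$$

Coasting in that frame therefore requires a positive cosmological constant, matter with $\tilde\rho+3\tilde p\le0$, or a scalar field with negative kinetic energy. The PMI provides no further way of obtaining it.

## 9 Conclusions

The equivalence with GR that was claimed for one theory *in vacuo* has been shown to hold inside matter for every regular second order theory that obeys the PMI and has the vacuum equivalence. The PMI forces the gravitational field equation into Horndeski's class, although no action was assumed. With the Machian wave equation and constant coupling, the only theories are GR and BD with a cosmological term.

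This strengthens the equivalence of [1] at the expense of its distinctive predictions. The three proposed experiments give the results of GR, and the field equations do not select the coasting universe. Creation that is more than a choice of units remains possible, as in case (iii) of Section 6.1, but any regular second order theory of that kind must also differ from GR in empty space.
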